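\documentclass[11pt, letterpaper, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\rra}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Integrating strict Lie 2-algebra actions by Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
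\maketitle

\begin{abstract}
Zambon and Zhu showed that a complete strict action of a Lie algebra crossed module on a Lie algebroid integrates to an $\LA$-group action and, if the algebroid is integrable, to a Lie 2-group action on its source simply connected groupoid.

We give a short proof. The main point, that the action map is a Lie algebroid morphism, follows from one commutator identity and an induction on degree.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By the Lie--Palais theorem \cite{Pa}, an action of a Lie algebra by complete vector fields comes from an action of the simply connected Lie group. This note concerns the analogous statement for actions on a Lie algebroid $A$. The infinitesimal symmetries of $A$ come in two layers, sections and derivations, so the natural object to act is a \emph{strict Lie 2-algebra} $\h[1]\oplus\g$. Zambon and Zhu \cite{ZZ} proved that a complete strict action $\mu$ of it integrates to group actions
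\[
\Psi\colon(\h\rtimes G)\times A\to A,\qquad \Phi\colon(H\rtimes G)\times\Gamma\to\Gamma
\]
in the categories of Lie algebroids and Lie groupoids. The second requires a groupoid $\Gamma$ integrating $A$, while the first exists for every $A$. We reprove this in full: Prop.~\ref{Psi}, Thm.~\ref{Phi}, Thm.~\ref{integ} and Prop.~\ref{explicit} below are the statements 2.14--2.17 of \cite{ZZ}.

The difficulty is to show that $\Psi$ is a Lie algebroid morphism. In \cite[App.~A.2]{ZZ} this is done by checking the anchors, constructing projectable sections, and computing three kinds of brackets, the last one in a local frame. We consider instead the defect $D=Q\Psi^*-\Psi^*Q_A$, where $Q$ and $Q_A$ are the Lie algebroid differentials. A strict action satisfies Cartan's formula $[Q_A,\mu(w)]=\mu(\delta w)$ by definition, and because $\Psi$ is a group action this gives
\[
\iota_wD+D\mu(w)=0\qquad\text{for all }w\in\h.
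\]
As $\mu(w)$ lowers degrees, an induction reduces the vanishing of $D$ to the fact that each single element of $G$ acts by an automorphism of $A$.

This argument is the contribution of the note. The passage from $\Psi$ to $\Phi$ and the description of $\Phi$ are formal, and there we follow \cite{ZZ}. To see that the actions differentiate back to $\mu$ we linearize one vector field. Hence we need neither to verify beforehand that $\mu$ defines a $Q$-algebroid or a double Lie algebroid, nor to interchange the two Lie functors of a double groupoid.

We know of two other approaches. Cattaneo and Zambon \cite[Thm.~14.1]{CZ} had earlier constructed $\Phi$ for a class of actions on cotangent algebroids of Poisson manifolds. They work directly on $\Gamma$, which presupposes integrability. Bursztyn, Cabrera and del Hoyo \cite[Thm.~5.3.5]{BCH} later integrated every double Lie algebroid with integrable top algebroid to an $\LA$-groupoid, by passing to dual Poisson structures. Their theorem is far more general, and we do not use it. Related results are the integration of DGLAs to differential graded Lie groups \cite{JKPS} and the Lie--Palais theorem for supermanifolds \cite{Be}. Our two devices are classical. Detecting a function on a supergroup by its odd derivatives and its restriction to the body is familiar from Kostant's theory \cite{Ko}. Commutator identities of the above kind are standard in equivariant cohomology \cite{Ka}\cite{Me2} (see Ex.~\ref{TM}).

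\medskip
\noindent\textbf{Organization of the note:}
\S\ref{sec:inf} recalls strict actions. In \S\ref{sec:glo} we say what integrating them means and prove the results; the main argument is in \S\ref{sec:Psi}. \S\ref{sec:ex} contains two examples.

\medskip
\noindent\textbf{Conventions and notation:}
``Simply connected'' includes connected. The arrow space of a Lie groupoid need not be Hausdorff, but its base and source fibers are. The product $\gamma\circ\gamma'$ is defined when $\bs(\gamma)=\bt(\gamma')$. We use \emph{right}-invariant vector fields to define the brackets of Lie algebroids and of Lie algebras. Thus a left action of a Lie group differentiates to a Lie algebra morphism $\xi\mapsto\frac{d}{dt}|_0\exp(t\xi)\cdot$ into vector fields.

\section{Infinitesimal actions on Lie algebroids}\label{sec:inf}

In this section we fix the graded language (\S\ref{sec:nq}) and use it to define strict actions (\S\ref{sec:strict}).

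\subsection{Background on NQ-1 manifolds}\label{sec:nq}

Let $A\to M$ be a Lie algebroid with anchor $\rho$. We write $C(A[1])$ for the graded algebra of sections of $\wedge^\bullet A^*$, and $\chi(A[1])$ for its graded derivations, called vector fields on $A[1]$. Those of degree $-1$ are the contractions $\iota_a$ with sections $a$ of $A$. The Lie algebroid differential $Q_A$ has degree $1$ and satisfies
\begin{equation}\label{derived}
[Q_A,\iota_a]f=\rho(a)f\quad(f\in C^\infty(M)),\qquad [[Q_A,\iota_a],\iota_b]=\iota_{[a,b]}.
\end{equation}
A vector bundle map $F\colon B\to A$ between Lie algebroids is a \emph{morphism} if $Q_BF^*=F^*Q_A$ \cite{Va}. The product $B\times A$ has differential $Q_B+Q_A$.

The algebra $C(A[1])$ is generated by its elements of degrees $0$ and $1$, which are the fiberwise constant and fiberwise linear functions on the manifold $A$. For $X\in\chi(A[1])$ of degree $-1$ or $0$, let $\tilde X$ be the ordinary vector field on $A$ which acts on these functions as $X$ does. This preserves brackets. It identifies $\iota_a$ with the vertical vector field whose flow is translation by $ta$. It identifies the vector fields of degree $0$ with the \emph{linear} vector fields on $A$, those whose flows consist of vector bundle maps.

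\subsection{Strict Lie 2-algebras and their actions}\label{sec:strict}

A \emph{strict Lie 2-algebra} is a finite dimensional differential graded Lie algebra (DGLA) $L=\h[1]\oplus\g$, with $\h$ in degree $-1$, $\g$ in degree $0$ and differential $\delta\colon\h\to\g$. It determines two ordinary Lie algebras. One is $\h_\delta$, the space $\h$ with bracket $[\delta w,u]$. The other is the semidirect product $\kk=\h\rtimes\g$, with $\h$ abelian, obtained from $L$ by forgetting the grading.

\begin{defi}
A \emph{strict action} of $L$ on $A$ is a DGLA morphism $\mu\colon L\to\chi(A[1])$, that is, a morphism of graded Lie algebras such that
\begin{equation}\label{strict}
[Q_A,\mu(v)]=0\quad(v\in\g),\qquad [Q_A,\mu(w)]=\mu(\delta w)\quad(w\in\h).
\end{equation}
By \S\ref{sec:nq} it induces a Lie algebra morphism $\tilde\mu$ from $\kk$ to the vector fields on $A$. We call $\mu$ \emph{complete} if $\tilde\mu(v)$ is complete for all $v\in\g$.
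\end{defi}

For $w\in\h$, the operator $\mu(w)$ is the contraction with a section of $A$. We denote the value of this section at $x\in M$ by $\mu(w)_x$.

\section{From infinitesimal to global actions}\label{sec:glo}

After recalling the groups which will act (\S\ref{sec:groups}) and the notion of integration (\S\ref{sec:what}), we construct $\Psi$ in \S\ref{sec:Psi} and $\Phi$ in \S\ref{sec:Phi}. We rely on two classical theorems.
\begin{itemize}
\item \emph{Lie--Palais} \cite{Pa}: a morphism from a finite dimensional Lie algebra to the vector fields on a manifold, all of whose values are complete, is induced by a unique action of the simply connected Lie group.
\item \emph{Lie II} \cite{MX}\cite{MM}: if $\Gamma_1,\Gamma_2$ are Lie groupoids and $\Gamma_1$ is source simply connected, then every morphism from the Lie algebroid of $\Gamma_1$ to that of $\Gamma_2$ is induced by a unique morphism $\Gamma_1\to\Gamma_2$.
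\end{itemize}

\subsection{Background on 2-groups and $\LA$-groups}\label{sec:groups}

A \emph{(strict) Lie 2-group} is a group object in Lie groupoids, and an \emph{$\LA$-group} is a group object in Lie algebroids. An \emph{action} of either is a group action whose action map is a morphism in the same category.

We recall the standard integration of $L$ (see \cite{BL}). Let $G$ and $H$ be the simply connected Lie groups of $\g$ and $\h_\delta$, and let $\partial\colon H\to G$ integrate $\delta$. The bracket of $\g$ with $\h$ integrates to an action\footnote{With our conventions $\frac{d}{dt}|_0\exp(tv)w=-[v,w]$, as for the adjoint action.} of $G$ by automorphisms of $\h_\delta$, and hence of $H$. The Lie 2-group of $L$ is
\[
\cG:=H\rtimes G\rra G,
\]
the semidirect product group, with the groupoid structure of the action $h\cdot g=\partial(h)g$ of $H$ on $G$. Its Lie algebroid is the $\LA$-group
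\[
K:=\h\rtimes G\to G,\qquad (w,g)(u,g')=(w+gu,\,gg').
\]
The constant section $w\in\h$ of $K$ has as anchor the right-invariant vector field $\overrightarrow{\delta w}$, and the bracket of the constant sections $w,u$ is $[\delta w,u]$. As a Lie group, $K$ is simply connected with Lie algebra $\kk$.

The right-invariant vector fields on $K$ given by $w\in\h$ and by $v\in\g$ have flows
\[
(u,g)\mapsto(u+tw,\,g),\qquad (u,g)\mapsto(\exp(tv)u,\,\exp(tv)g).
\]
By \S\ref{sec:nq} they define a morphism of graded Lie algebras $\lambda\colon L\to\chi(K[1])$, with $\lambda(w)=\iota_w$. It satisfies Cartan's formula:

\begin{lemma}\label{cartan}
$[Q_K,\iota_w]=\lambda(\delta w)$ for all $w\in\h$.
\end{lemma}
\begin{proof}
By \eqref{derived}, both sides act on $C^\infty(G)$ as $\overrightarrow{\delta w}$, and both have bracket $\iota_{[\delta w,u]}$ with $\iota_u$ for every $u\in\h$. These data determine a degree $0$ vector field $X$, since $\iota_uXf=X\iota_uf-[X,\iota_u]f$ for $f$ of degree $1$.
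\end{proof}

\subsection{What does it mean to integrate a strict action?}\label{sec:what}

An $\LA$-group action $\Psi$ of $K$ on $A$ and a Lie 2-group action $\Phi$ of $\cG$ on a Lie groupoid $\Gamma$ have transformation groupoids
\[
T_\Psi=(K\times A\rra A),\qquad T_\Phi=(\cG\times\Gamma\rra\Gamma).
\]
Their structure maps are built from the action, the group operations and projections. So $T_\Psi$ is a groupoid in Lie algebroids and $T_\Phi$ is a double Lie groupoid (cf.\ \cite{St}). Call the transformation groupoid structure \emph{vertical} and the other one \emph{horizontal}. The functors of Mackenzie \cite{Ma} and Mehta \cite{Me1} read as follows in this situation.
\begin{itemize}
\item $\Lie_H$ applies the Lie functor to the horizontal groupoids of $T_\Phi$ and to the vertical structure maps between them.
\item $\Lie_V$ takes $T_\Psi$ to the Lie algebroid $\kk\times A\to A$ of its vertical groupoid. Here $\kk\times A$ lies in $TK\times TA$, as the tangent space at the unit times the zero section. Horizontally it is a subalgebroid of the tangent prolongation $TK\times TA\to TG\times TM$, whose differential is the tangent lift of $Q_K+Q_A$.
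\item $[1]_H$ shifts the horizontal fibers. The result is a graded Lie algebroid $L\times A[1]\to A[1]$ whose total space carries the horizontal differential: a \emph{$Q$-algebroid}. The constant sections $v\in\g$ and $w\in\h$ acquire degrees $0$ and $-1$ and keep their brackets, and an anchor $\tilde X$ is replaced by $X$.
\end{itemize}

Given a strict action $\mu$, let $T_\mu$ be its transformation algebroid $L\times A[1]\to A[1]$, endowed with the vector field $Q_L+Q_A$, where\footnote{$Q_L$ is denoted $-Q_\delta$ in \cite{ZZ}.}
\[
Q_L=\theta^\alpha\delta_\alpha^i\pd{y^i}.
\]
Here $\theta^\alpha$ and $y^i$ are linear coordinates on $\h[1]$ and $\g$, and $(\delta_\alpha^i)$ is the matrix of $\delta$.

\begin{defi}[{\cite[Def.~2.13]{ZZ}}]\label{defin}
$\Psi$ is an \emph{integration} of $\mu$ if $[1]_H\Lie_V T_\Psi=T_\mu$. For $\Gamma$ the source simply connected groupoid of $A$, the action $\Phi$ is an \emph{integration} of $\mu$ if $[1]_H\Lie_V\Lie_H T_\Phi=T_\mu$.
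\end{defi}

\subsection{Integrating to an $\LA$-group action}\label{sec:Psi}

From now on $\mu$ is a complete strict action of $L$ on $A$. By Lie--Palais, $\tilde\mu|_\g$ integrates to an action $\psi$ of $G$ on $A$. For $v\in\g$ the flow $F_t=\psi_{\exp(tv)}$ consists of vector bundle maps, and
\[
\tfrac{d}{dt}\big(F_t^*Q_AF_{-t}^*\big)=F_t^*[\mu(v),Q_A]F_{-t}^*=0
\]
by \eqref{strict}. Since exponentials generate $G$, every $\psi_g$ is a Lie algebroid automorphism. We write $x\mapsto gx$ for its base map.

\begin{prop}\label{Psi}
The infinitesimal action $\tilde\mu$ integrates to the Lie group action
\begin{equation}\label{formula}
\boxed{\;\Psi\colon K\times A\to A,\qquad \Psi((w,g),a)=\psi_g(a)+\mu(w)_{gx}\quad(a\in A_x).\;}
\end{equation}
This map is a Lie algebroid morphism, so it is an action of the $\LA$-group $K$.
\end{prop}

\begin{proof}
\emph{The group action.} For $w\in\h$ and $v\in\g$, the vector field $\tilde\mu(w+v)$ is affine along the fibers and covers the same complete vector field on $M$ as $\tilde\mu(v)$. Over an integral curve of the latter, its integral curves solve an inhomogeneous linear ODE. Hence it is complete, and Lie--Palais gives an action $\Psi$ of $K$ extending $\psi$. Since $(w,g)=\exp(w)\cdot(0,g)$, the action is given by \eqref{formula}. In particular $\Psi$ is a vector bundle map.

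Let $\lambda$ act on the first factor of $K[1]\times A[1]$. Then
\begin{equation}\label{related}
\lambda(\xi)\,\Psi^*=\Psi^*\mu(\xi)\qquad\text{for $\xi\in\h$ or $\xi\in\g$}.
\end{equation}
Indeed, on functions of degrees $0$ and $1$ this is the derivative at $t=0$ of the action law $\Psi(\exp(t\xi)k,a)=\exp(t\xi)\cdot\Psi(k,a)$. It extends to all of $C(A[1])$ by the Leibniz rule.

\emph{The morphism property.} Put $Q=Q_K+Q_A$. We have to show that
\[
D:=Q\Psi^*-\Psi^*Q_A
\]
vanishes. For $w\in\h$, using \eqref{related}, then Lemma~\ref{cartan} and \eqref{strict}, and then \eqref{related} again, we get
\begin{equation}\label{key}
\iota_wD+D\mu(w)=[Q,\iota_w]\Psi^*-\Psi^*[Q_A,\mu(w)]=\lambda(\delta w)\Psi^*-\Psi^*\mu(\delta w)=0.
\end{equation}
For $g\in G$, the inclusion $j_g\colon A\to K\times A$, $a\mapsto((0,g),a)$, is a Lie algebroid morphism, and so is $\Psi\circ j_g=\psi_g$. Therefore
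\begin{equation}\label{slice}
j_g^*D=Q_A\psi_g^*-\psi_g^*Q_A=0.
\end{equation}
Let $f\in C(A[1])$ have degree $n\ge0$, and assume by induction that $D$ vanishes in degrees less than $n$. At a point $(g,x)$, the element $Df$ is an alternating $(n+1)$-form on the fiber $\h\oplus A_x$. It vanishes when one argument lies in $\h$, because $\iota_wDf=-D(\mu(w)f)=0$ by \eqref{key}. It vanishes when all arguments lie in $A_x$, by \eqref{slice}. Hence $Df=0$.
\end{proof}

\subsection{Integrating to a 2-group action}\label{sec:Phi}

In all statements about $\Phi$ we assume that $A$ is integrable, and $\Gamma\rra M$ is its source simply connected Lie groupoid.

\begin{thm}\label{Phi}
There is a unique Lie groupoid morphism
\[
\boxed{\;\Phi\colon\cG\times\Gamma\to\Gamma\;}
\]
which differentiates to $\Psi$, and it is an action of the Lie 2-group $\cG$.
\end{thm}
\begin{proof}
The source fibers of $\cG$ are copies of $H$, so $\Gamma$, $\cG\times\Gamma$ and $\cG\times\cG\times\Gamma$ are source simply connected. Lie II gives $\Phi$. The two axioms of an action assert the equality of two morphisms $\cG\times\cG\times\Gamma\to\Gamma$ and of two morphisms $\Gamma\to\Gamma$. They differentiate to the axioms for $\Psi$, so they hold by the uniqueness in Lie II.
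\end{proof}

\begin{thm}\label{integ}
Both $\Psi$ and $\Phi$ are integrations of $\mu$ (Def.~\ref{defin}).
\end{thm}
\begin{proof}
The Lie functor preserves products, and takes $\Phi$ and the group operations of $\cG$ to $\Psi$ and those of $K$. So $\Lie_HT_\Phi=T_\Psi$, and it suffices to treat $\Psi$.

Vertically, $\Lie_VT_\Psi$ is the transformation algebroid of the infinitesimal action of $\Psi$, which is $\tilde\mu$. The shift turns it into the transformation algebroid of $\mu$.

Horizontally, we must restrict the tangent lift of $Q_K+Q_A$. The tangent lift of a vector field $X^a\partial_{z^a}$ is $X^a\partial_{z^a}+\dot z^b(\partial_{z^b}X^a)\partial_{\dot z^a}$. It restricts to $X$ on the zero section, and to the linear part of $X$ on the tangent space at a zero of $X$. In exponential coordinates $y^i$ on $G$, and with $c^\gamma_{\alpha\beta}$ the structure constants of $\h_\delta$,
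\[
Q_K=\theta^\alpha\big(\delta_\alpha^i+O(y)\big)\pd{y^i}-\frac12c_{\alpha\beta}^\gamma\theta^\alpha\theta^\beta\pd{\theta^\gamma}.
\]
This vanishes at the unit $\theta=y=0$ and has linear part $Q_L$ there. So the restriction is $Q_L+Q_A$.
\end{proof}

Because $(h,g)=(h,e)(e,g)$, the next proposition determines $\Phi$ in terms of $\mu$.

\begin{prop}\label{explicit}
Under the action $\Phi$:
\begin{itemize}
\item[a)] an element $g\in G$ acts by the automorphism of $\Gamma$ which integrates $\psi_g$;
\item[b)] the action of $H$ is generated by the right-invariant vector fields $\overrightarrow{\mu(w)}$ on $\Gamma$, for $w\in\h_\delta$.
\end{itemize}
\end{prop}
\begin{proof}
a) Since $(e,g)$ is an identity arrow of $\cG$, the map $\gamma\mapsto\Phi((e,g),\gamma)$ is a groupoid morphism. It differentiates to $\Psi\circ j_g=\psi_g$.

b) Let $x=\bt(\gamma)$. Applying $\Phi$ to $((h,e),\gamma)=((h,e),1_x)\circ((e,e),\gamma)$ gives
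\[
\Phi((h,e),\gamma)=\Phi((h,e),1_x)\circ\gamma.
\]
For $h=\exp(tw)$, the derivative at $t=0$ is the right translate by $\gamma$ of $\Psi((w,e),0_x)=\mu(w)_x$.
\end{proof}

\section{Examples}\label{sec:ex}

We spell out Prop.~\ref{Psi} in two cases. In both $L=\g[1]\oplus\g$ with $\delta=\mathrm{Id}$. Then $K$ is the tangent group $TG$ in its right trivialization, the $\theta^\alpha$ are the components of the right-invariant Maurer--Cartan form $\theta$, and Lemma~\ref{cartan} is the usual Cartan formula on $G$.

\begin{ep}[$A=TM$]\label{TM}
Let $m\colon G\times M\to M$ be an action, with generators $v_M$. The contractions $\mu(w)=\iota_{w_M}$ and the Lie derivatives $\mu(v)=\cL_{v_M}$ form a complete strict action on $TM$, and $\Psi$ is the tangent map of $m$. Along $\{e\}\times M$, the pullback $\Psi^*$ equals $\exp(\theta^\alpha\mu(w_\alpha))$, where $w_\alpha$ is the basis dual to $\theta^\alpha$. This is the formula of the Mathai--Quillen--Kalkman operator \cite{Ka}.
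\end{ep}

In the second example there may be no groupoid to work on.

\begin{ep}[Hamiltonian actions]
Suppose in addition that $\omega$ is a closed 2-form on $M$, and that $J\colon M\to\g^*$ is an equivariant map with $\iota_{w_M}\omega=-d\langle J,w\rangle$. Let $A=TM\times\R$ with $Q_A=d+\omega\,\partial_\tau$, where $\tau$ is the coordinate on $\R[1]$. Then
\[
\mu(w)=\iota_{w_M}+\langle J,w\rangle\,\partial_\tau,\qquad \mu(v)=\cL_{v_M}
\]
is a complete strict action, and $\Psi^*\tau=\tau+\langle m^*J,\theta\rangle$. The equation $D\tau=0$ is the familiar identity
\[
m^*\omega=\mathrm{pr}_M^*\,\omega+d\langle m^*J,\theta\rangle\qquad\text{on }G\times M.
\]
The algebroid $A$ is not integrable if the group of spherical periods of $\omega$ is not discrete \cite{CF}. This happens for the rotation action on a product of two spheres with incommensurable areas.
\end{ep}

\end{document}
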